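\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mwm}{\mathsf{mwm}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Static}{\textsc{Primal-Dual}}

\title{Decremental Matching in General Weighted Graphs by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to keep a $(1-\eps)$-approximate maximum weight matching in a general graph whose edges are deleted by an adaptive adversary. Dudeja, and independently Chen, Sidford and Tu, showed that polylogarithmic amortized time suffices for every fixed $\eps$. Their algorithms, like the later ones, compute a fractional matching that withstands many deletions and then round it dynamically.

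We give a short proof that needs neither step. Our algorithm samples a few edges and runs the static algorithm of Duan and Pettie on the sample. If the resulting matching is heavy, we use it until about an $\eps$ fraction of its weight has been deleted, and these deletions pay for the sample. Otherwise we double the importance of the edges that violate the dual solution, as in Assadi's streaming algorithm. The total time is $(1/\eps)^{O(1/\eps)}\cdot m\cdot(\log^4 n+\log R)$, where $R$ is the ratio of the largest weight to the smallest.
\end{abstract}

\section{Introduction}

In the \emph{decremental} matching problem, an adversary removes the edges of a graph one at a time, and after each removal we must present a matching whose weight is within a factor $1-\eps$ of the optimum. If insertions are allowed as well, no polylogarithmic update time is known; the classical bound in that setting is the $\widetilde O_\eps(\sqrt m)$ of Gupta and Peng \cite{GP13}.

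With deletions alone one can do much better. Bernstein, Probst Gutenberg and Saranurak \cite{BGS20} obtained polylogarithmic amortized time for unweighted bipartite graphs by a method called congestion balancing, and \cite{JJST22} improved the dependence on $\eps$ using regularization. Assadi, Bernstein and Dudeja \cite{ABD22} extended congestion balancing to unweighted general graphs.

For weighted general graphs, Dudeja \cite{Dud24} achieved total time $O_\eps(m\cdot\poly(\log n)\cdot\log R)$, with a dependence on $\eps$ of $2^{(1/\eps)^{O(1/\eps)}}$. Independently, Chen, Sidford and Tu \cite{CST25} achieved a dependence of $(1/\eps)^{O(1/\eps)}$ through entropy regularization. For polynomially bounded weights, the dependence was made polynomial in \cite{BCD25}, and Chen \cite{Che26b} recently obtained total time $\widetilde O(m\eps^{-8}+n\eps^{-47})$. Our contribution is a much simpler proof of the main theorem of \cite{Dud24}, in the following slightly stronger form.

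\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices, $m$ edges and positive weights $w$, let $R$ be the ratio of the largest weight to the smallest, and let $\eps\in(0,1/2)$. There is a randomized decremental algorithm with total update time
\[
(1/\eps)^{O(1/\eps)}\cdot m\cdot(\log^4 n+\log R)
\]
that, with high probability, maintains at all times an explicit matching of weight at least $1-\eps$ times the current optimum. This holds against an adaptive adversary, even one that sees every random bit drawn so far.
\end{theorem}

The only result we use without proof is the static matching algorithm of Duan and Pettie \cite{DP14}, which \cite{ABD22,Dud24,Che26b} also use. For integer weights up to $W$, our algorithm takes total time $\widetilde O(mW\eps^{-5})$ (Lemma~\ref{lem:bounded}). The exponential dependence on $1/\eps$ in Theorem~\ref{thm:main} comes only from the elementary weight reduction of \cite{GP13}. More efficient but more involved weight reductions appear in \cite{BCD25,Che26a}.

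\subsection{Our Techniques}

The decremental algorithms above spend $\Omega(m)$ time whenever they rebuild their solution, so they must rebuild rarely. An adaptive adversary can quickly destroy any one integral matching, and they therefore maintain a well-spread fractional matching. This calls for a solver for capacitated or entropy-regularized matching under the odd-set constraints, and for a dynamic rounding procedure such as that of \cite{Waj20}.

We rebuild often, but cheaply. Suppose that the weights are small integers and that $\tau$ is our current guess for the optimum. We give every edge an \emph{importance}, draw $\widetilde O_\eps(\tau)$ edges in proportion to their importances, and compute a matching and a dual solution for the sample. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item The matching has weight close to $\tau$ or more. Then we output it. The adversary needs $\Omega_\eps(\tau)$ deletions to spoil it, and these pay for the rebuild. It does not matter how often this happens.
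\item The dual has value noticeably below $\tau$. Then we scan the whole graph and double the importance of every edge that the dual fails to cover. After $O(\eps^{-1}\log n)$ such scans we may conclude that the optimum has fallen below $\tau$, and we lower the guess.
\end{enumerate}

\paragraph{Relation to earlier work.}
The doubling rule in (b) and its analysis are due to Assadi \cite{Ass24}, who used them for semi-streaming matching. The rule is a form of Clarkson's iterative reweighting \cite{Cla95}, and Quanrud \cite{Qua24} has applied it to matroid intersection. Sampling a decremental graph, running Duan--Pettie on the sample and boosting the uncovered edges already occur in \cite{ABD22,Dud24}, together with a union bound over duals. There they serve to adjust the capacities of a fractional matching. Rebuilding lazily, as in (a), goes back to \cite{GP13}.

What we add is that the matching found in the sample can itself be the output. Assadi's analysis follows one fixed heavy matching, and we take this to be a matching that survives all the scans. Arbitrary deletions between the scans then do no harm. We also count duals by their value, so that the sample size is proportional to $\tau$ and not to $n$. This replaces both the vertex sparsification of \cite{Dud24} and its separate algorithm for small matchings.

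\paragraph{Notation.}
We write $G$ for the current graph, $V$ for its vertex set, $E_0$ for its initial set of $m$ edges, and $\mwm(G)$ for the maximum weight of a matching in $G$. Graphs are simple and initially have no isolated vertices, so $|V|\le 2m$. For a function $f$ on edges, $f(S)=\sum_{e\in S}f(e)$. Machine words have $\Omega(\log n)$ bits, and arithmetic on weights takes constant time.

A \emph{dual} $(y,z)$ assigns a number $y(v)\ge0$ to each vertex $v$ and a number $z(B)\ge 0$ to each odd set $B\subseteq V$ with $|B|\ge3$. For an edge $e=uv$, let
\[
yz(e)=y(u)+y(v)+\sum_{B\ni u,v}z(B),
\qquad\text{and let}\qquad
\val(y,z)=\sum_{v}y(v)+\sum_B\frac{|B|-1}{2}\,z(B).
\]
The dual \emph{covers} $e$ if $yz(e)\ge w(e)$.

\subsection*{Tools from the Literature}

A matching has at most one edge at each vertex and at most $(|B|-1)/2$ edges inside an odd set $B$. Summing $yz(e)$ over its edges gives weak duality.

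\begin{observation}\label{obs:weak}
If $(y,z)$ covers every edge of a matching $M$, then $w(M)\le\val(y,z)$.
\end{observation}

The next lemma is a rescaled form of the guarantees of Duan and Pettie. Appendix~\ref{app:static} states their guarantees and carries out the rescaling.

\begin{lemma}[\cite{DP14}]\label{lem:static}
For each $\eps\in(0,1/4]$ there are a number $\delta\ge\eps/20$ and a deterministic algorithm \Static{} with the following properties. Given a graph $H$ with $h$ edges and weights in $\{1,\dots,W\}$, it returns in time $O(h\eps^{-1}\log 2W)$ a matching $M$ of $H$ and a dual $(y,z)$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $(y,z)$ covers every edge of $H$, and $w(M)\ge(1-\eps)\val(y,z)$;
\item all values of $y$ and $z$ are integer multiples of $\delta$;
\item $z$ is supported on a laminar family, which is returned as a forest.
\end{enumerate}
\end{lemma}

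When $H$ is a subgraph of $G$, we extend its dual to $V$ by zeros.

\subsection*{Main Result}

The heart of the paper is the following statement for bounded weights, which we prove in Section~\ref{sec:alg}.

\begin{lemma}\label{lem:bounded}
Fix a constant $c$. Let $G$ have $m$ edges, at most $n$ vertices and weights in $\{1,\dots,W\}$. Let $\eps\in(0,1/4]$ and $\lambda=\ln(nW/\eps)$. There is a decremental algorithm with total time $O(mW\lambda^3/\eps^5)$ that, with probability at least $1-(\eps/n)^c$, maintains at all times an explicit matching $M$ with $w(M)\ge(1-4\eps)\mwm(G)$. This holds against the adversary of Theorem~\ref{thm:main}.
\end{lemma}

We first deduce Theorem~\ref{thm:main} from it. The argument is the shifting reduction of Gupta and Peng \cite{GP13}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k=1/\eps$ is an integer with $k\ge20$ and that the weights lie in $[1,R]$. It suffices to achieve the ratio $1-11\eps$.

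\emph{Blocks.} For $a\in\{0,\dots,k-1\}$, let $G^a$ be $G$ without the edges that have $\lfloor\log_k w(e)\rfloor\equiv a\pmod k$. Each edge is omitted for exactly one $a$, so
\begin{equation}\label{eq:shift}
\max_a\mwm(G^a)\ge(1-\eps)\mwm(G).
\end{equation}
Fix $a$, and put $u_j=k^{a+jk}$ for $j\in\mathbb Z$. The edges of $G^a$ split into \emph{blocks} $G_j=\{e: ku_j\le w(e)<u_{j+1}\}$. On each nonempty block we run Lemma~\ref{lem:bounded} with the weights $\lfloor w(e)/u_j\rfloor\le k^k$, obtaining a matching $M_j$. There are at most $km$ such instances over all $a$, so with high probability all of them succeed. Rounding down loses at most an $\eps$ fraction of each weight, so $w(M_j)\ge(1-5\eps)\mwm(G_j)$. Hence $U=\bigcup_jM_j$ has weight at least $(1-5\eps)\mwm(G^a)$.

\emph{Merging the blocks.} Let $N^a$ consist of the edges of $U$ that are the heaviest edge of $U$ at both of their endpoints. Adjacent edges of $U$ lie in different blocks, so there are no ties and $N^a$ is a matching. Every edge of $U\setminus N^a$ is adjacent to a heavier edge $f\in U$. If $f\in M_j$, then the lighter edges of $U$ adjacent to $f$ have total weight at most $2\sum_{i<j}u_{i+1}\le4u_j\le4\eps w(f)$. Therefore
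\begin{equation}\label{eq:merge}
w(N^a)\ge(1-4\eps)\,w(U)\ge(1-9\eps)\,\mwm(G^a).
\end{equation}
Each vertex keeps its edges of $U$ in a heap, so a change to $U$ is passed on to $N^a$ in $O(\log n)$ time. For each $a$ the blocks are edge-disjoint, so maintaining all $k$ matchings $N^a$ takes total time $k^{O(k)}m\log^4n$. Classifying the weights at the start takes $O(m\log 2R)$ time.

\emph{The output.} By \eqref{eq:shift} and \eqref{eq:merge}, the heaviest $N^a$ is already a good enough answer. To keep the answer in a single list without switching too often, we use a threshold $\theta$, initially $nR$, and an index $a$, initially $0$. The output is a copy of $N^a$. While $w(N^a)<(1-9\eps)\theta$, we advance $a$ cyclically, and we multiply $\theta$ by $1-\eps$ each time $a$ returns to $0$.

When we leave an index $a$, \eqref{eq:merge} gives $\mwm(G^a)<\theta$, and deletions cannot increase $\mwm(G^a)$. Thus $\max_a\mwm(G^a)\le\theta/(1-\eps)$ at all times. By \eqref{eq:shift}, the output has weight at least $(1-9\eps)\theta\ge(1-11\eps)\mwm(G)$. Once $\theta<1/2$, the graph has no edges and we stop. So there are $O(\eps^{-2}\log(nR))$ switches, each costing $O(n)=O(m)$ time.
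\end{proof}

\section{Algorithm for Lemma~\ref{lem:bounded}}\label{sec:alg}

\paragraph{Description of the algorithm.}
Algorithm~\ref{alg:main} runs in \emph{phases}, each with a fixed target $\tau$. A phase consists of \emph{rounds}, and each round draws and solves one sample. Depending on the value of the dual, the round is an \emph{output round} or a \emph{doubling round}. A phase ends after $T$ doubling rounds. For a large constant $C$ depending on $c$, we set
\[
T=\lceil12\eps^{-1}\ln n\rceil
\qquad\text{and}\qquad
s(\tau)=\lceil C\tau\lambda/\eps^2\rceil .
\]
A deleted edge keeps its importance $q(e)$ and is discarded whenever it is drawn. The sampling distribution therefore changes only in doubling rounds and at the start of a phase. Deletions are accepted only in Lines~\ref{line:serve} and~\ref{line:end}, and the graph does not change while any other line runs.

\begin{algorithm}[ht]
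\caption{\textsc{Resample}$(G,\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State $\tau\gets mW$
\While{$\tau\ge1/2$}\Comment{a phase}
  \State $q(e)\gets1$ for all $e\in E_0$
  \Repeat\Comment{a round}
    \State Draw $s(\tau)$ edges of $E_0$ independently, each draw being $e$ with probability $q(e)/q(E_0)$.\label{line:draw}
    \State Let $H$ consist of the drawn edges that have not been deleted.
    \State $(M,y,z)\gets\Static(H,\eps)$\label{line:solve}
    \If{$\val(y,z)\ge(1-\eps)\tau$}\Comment{output round}
      \State Output $M$. While $w(M)\ge(1-3\eps)\tau$, accept a deletion and apply it to $G$ and $M$.\label{line:serve}
    \Else\Comment{doubling round}
      \State $q(e)\gets2q(e)$ for every edge $e$ of $G$ that $(y,z)$ does not cover\label{line:double}
    \EndIf
  \Until{this phase has had $T$ doubling rounds}
  \State $\tau\gets(1-\eps)\tau$
\EndWhile
\State Output the empty matching from now on.\label{line:end}
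\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:count}
Every completed output round lasts for more than $\eps\tau/W$ deletions. There are $O(\lambda/\eps)$ phases and $O(m+\lambda^2/\eps^2)$ rounds in all.
\end{observation}

\begin{proof}
By Lemma~\ref{lem:static}(a), an output round starts with $w(M)\ge(1-\eps)^2\tau\ge(1-2\eps)\tau$. It ends with $w(M)<(1-3\eps)\tau$, and one deletion removes weight at most $W$. In particular, there are at most $m+1$ output rounds. The target falls geometrically from $mW$ to $1/2$, and each phase has at most $T$ doubling rounds.
\end{proof}

Correctness rests on the following lemma, which we prove in Section~\ref{sec:phase}.

\begin{lemma}\label{lem:phase}
With probability at least $1-(\eps/n)^c$, every phase ends with $\mwm(G)<\tau$, where $\tau$ is the target of that phase.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
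Suppose that the event of Lemma~\ref{lem:phase} holds. Initially $\mwm(G)\le mW=\tau$, and deletions never increase $\mwm(G)$. Hence $\mwm(G)\le\tau/(1-\eps)$ at all times. Whenever the algorithm waits for a deletion in Line~\ref{line:serve}, we have
\[
w(M)\ge(1-3\eps)\tau\ge(1-4\eps)\mwm(G).
\]
In Line~\ref{line:end} we have $\tau<1/2$, so $\mwm(G)<1$ and no edges remain.

\medskip\noindent\textbf{Runtime.}
We store the prefix sums of $q$ in an array. They are at most $m2^T$, so each fits in $O(1/\eps)$ words, and a draw is a binary search taking $O(\lambda/\eps)$ time.\footnote{To use only fair random bits, round $q(E_0)$ up to a power of two and treat the surplus like a deleted edge. This at most halves the probability of each edge, which doubling $C$ makes up for.} By Lemma~\ref{lem:static}, Lines~\ref{line:draw}--\ref{line:solve} thus take $O(s(\tau)\lambda/\eps)=O(\tau\lambda^2/\eps^3)$ time. This also covers installing and later discarding $M$.

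By Observation~\ref{obs:count}, a completed output round costs $O(W\lambda^2/\eps^4)$ per deletion. At most one output round is left incomplete, and it has $\tau\le mW$. All output rounds together therefore cost $O(mW\lambda^2/\eps^4)$.

A doubling round also tests every edge and recomputes the prefix sums. To test edges, store at each node of the laminar forest the sum of $z$ over that node and its ancestors. Then $yz(e)$ is found with one lowest common ancestor query, in $O(\log n)$ time. So a doubling round costs $O(\tau\lambda^2/\eps^3+m\lambda/\eps)$, which also covers resetting $q$ at the start of a phase. The targets of the $O(\lambda/\eps)$ phases sum to at most $mW/\eps$, so all doubling rounds together cost
\[
T\cdot O\!\left(\frac{mW}{\eps}\cdot\frac{\lambda^2}{\eps^3}+\frac{\lambda}{\eps}\cdot\frac{m\lambda}{\eps}\right)=O\!\left(\frac{mW\lambda^3}{\eps^5}\right).
\]
These time bounds hold for every outcome of the random choices.
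\end{proof}

\section{Proof of Lemma~\ref{lem:phase}}\label{sec:phase}

We follow the analysis of \cite{Ass24}. The total importance grows slowly, whereas a surviving matching of weight $\tau$ would contain an edge whose importance grows quickly. Let $\mathcal D_\tau$ be the set of duals of value less than $\tau$ whose entries are multiples of $\delta$. By Lemma~\ref{lem:static}(b), the dual of every doubling round lies in $\mathcal D_\tau$.

\begin{claim}\label{claim:count}
$|\mathcal D_\tau|\le\exp(80\tau\lambda/\eps)$.
\end{claim}

\begin{proof}
Encode a dual as a word over the alphabet $V\cup\{\#\}$. First write each vertex $v$ exactly $y(v)/\delta$ times. Then, for each set $B$, write $z(B)/\delta$ copies of the symbol $\#$ followed by the vertices of $B$. Since $|B|+1\le4\cdot\frac{|B|-1}{2}$ for $|B|\ge3$, the word has length at most $4\val(y,z)/\delta\le80\tau/\eps$. Pad it with $\#$ to length $\lfloor80\tau/\eps\rfloor$. The padded word determines the dual, and the alphabet has at most $n+1\le e^\lambda$ symbols.
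\end{proof}

\begin{claim}\label{claim:growth}
With probability at least $1-(\eps/n)^c$, no doubling round increases $q(E_0)$ by more than a factor $1+\eps/2$.
\end{claim}

\begin{proof}
Fix a round and condition on everything that happened before it, including all choices of the adversary. This fixes $G$, $q$ and $\tau$, while the draws of the round are fresh. Call a dual in $\mathcal D_\tau$ \emph{bad} if the edges of $G$ that it does not cover have total importance more than $\frac\eps2\,q(E_0)$. A fixed bad dual covers $H$ only if every draw misses these edges, which has probability at most $(1-\eps/2)^{s(\tau)}\le\exp(-C\tau\lambda/(2\eps))$. By Claim~\ref{claim:count}, the probability that some bad dual covers $H$ is at most
\[
\exp\bigl(-(C/2-80)\,\tau\lambda/\eps\bigr)\le\bigl(\eps/(nW)\bigr)^{C/2-80},
\]
where we used $\tau\ge1/2\ge\eps$. Observation~\ref{obs:count} bounds the number of rounds by $(nW/\eps)^{O(1)}$. So for $C$ large enough, with probability at least $1-(\eps/n)^c$, there is no round in which a bad dual covers $H$.

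The dual of a doubling round lies in $\mathcal D_\tau$ and covers $H$, so in this event it is not bad. No deletion occurs between Lines~\ref{line:draw} and~\ref{line:double}. Hence Line~\ref{line:double} adds at most $\frac\eps2\,q(E_0)$ to the total importance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Assume the event of Claim~\ref{claim:growth}. Output rounds do not change $q$, so every phase ends with
\[
q(E_0)\le m(1+\eps/2)^T\le n^2e^{\eps T/2}.
\]
Suppose that, at the end of some phase, $G$ contains a matching $M^*$ with $w(M^*)\ge\tau$. Since edges are only deleted, $M^*$ was present throughout the phase. In each of the $T$ doubling rounds, Observation~\ref{obs:weak} shows that the covered edges of $M^*$ weigh at most $\val(y,z)<(1-\eps)w(M^*)$. The edges of $M^*$ whose importance is doubled in that round therefore weigh more than $\eps\,w(M^*)$.

Let $d(e)$ be the number of times $q(e)$ is doubled in the phase. Summing over the doubling rounds gives $\sum_{e\in M^*}w(e)d(e)>\eps T\,w(M^*)$, so some $e\in M^*$ has $d(e)>\eps T$. Consequently,
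\[
2^{\eps T}<q(e)\le q(E_0)\le n^2e^{\eps T/2},
\]
that is, $(\ln2-\frac12)\,\eps T<2\ln n$. This is impossible, because $\ln2-\frac12>\frac16$ and $\eps T\ge12\ln n$.
\end{proof}

\appendix

\section{Properties of \Static}\label{app:static}

We use the scaling algorithm of \cite[Section~3]{DP14} in its basic form, without the refinement that removes the dependence on the largest weight. Its parameters are a power of two $\eta\le1/4$ (called $\epsilon'$ there) and a power of two $N\ge2$ that bounds the integer weights. On a graph with $h$ edges it runs in time $O(h\eta^{-1}\log N)$. It ends with a matching $M$, a forest representing a laminar family $\Omega$ of blossoms, and a dual $(y,z)$. By Property~3.1 of \cite{DP14} at the last scale, together with the analysis of the approximation ratio that follows it, these satisfy the following.
\begin{enumerate}[label=(\roman*),nosep]
\item All values of $y$ and $z$ are nonnegative multiples of $\eta/2$.
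\item If $z(B)>0$, then $B\in\Omega$. Each $B\in\Omega$ contains exactly $(|B|-1)/2$ edges of $M$.
\item $yz(e)\ge w(e)-\eta$ for every edge $e$.
\item $yz(e)\le(1+4\eta)w(e)$ for every $e\in M$.
\item $y(v)=0$ for every unmatched vertex $v$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Run this algorithm with the power of two $\eta\in(\eps/10,\eps/5]$ and with $N\le2W$. By (ii), (v) and (iv),
\[
\val(y,z)=\sum_{e\in M}yz(e)\le(1+4\eta)\,w(M).
\]
By (iii) and $w(e)\ge1$, every edge has $yz(e)\ge(1-\eta)w(e)$. Return $M$, the forest, and the dual $(y,z)/(1-\eta)$. This dual covers every edge, and its entries are multiples of $\delta=\eta/(2(1-\eta))\ge\eps/20$. Finally, $w(M)$ is at least $(1-\eta)/(1+4\eta)\ge1-5\eta\ge1-\eps$ times its value.
\end{proof}

\end{document}
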